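\documentclass{article}
\usepackage[paper=a4paper, top=2.3cm, bottom=2.3cm, left=2.2cm, right=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\SMC}{\mathbf{SMC}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\g}[1]{\mathsf{#1}}
\newcommand{\pr}[2]{\langle #1,\,#2\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\To}{\;\Rightarrow\;}

\tikzset{
  letter/.style={draw,circle,fill=white,inner sep=1.5pt,font=\small},
  gate/.style={draw,rectangle,fill=white,minimum width=8mm,minimum height=13mm},
  endv/.style={draw,rectangle,fill=white,inner sep=3pt,font=\small}
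}

\title{Open Graphs, Convexity and the Undecidability of Confluence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Equations between string diagrams are applied by graph rewriting, and a standing aim of the subject is to automate such reasoning by critical pair analysis and Knuth--Bendix completion. For terms, these methods decide whether a finite terminating rewrite system is confluent. The same is known for diagrams with Frobenius structure, but the case of arbitrary symmetric monoidal theories has remained open. We show that it is undecidable. Over a fixed signature of one-wire and two-wire gates, we construct a computable sequence of weight-reducing rewrite systems. Each of them is either confluent or presents a PROP with an undecidable word problem, and no algorithm can tell which. Consequently, every sound completion procedure fails on some input that is already convergent, even if it may change the generators and the ordering. The construction also gives a PROP with a finite convergent presentation whose word problem becomes undecidable when one free generator is added, and it applies to monoidal categories without symmetry as well. Finally, we show that over two sorts, confluence is undecidable even for terminating systems in which no two matches ever overlap.
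\end{abstract}

\section{Introduction}

A monoidal theory is given by generators, drawn as boxes with input and output wires, and by equations between the diagrams built from them. Logic circuits, quantum circuits and tensor networks are all described in this way. To reason in such a theory one finds the left-hand side of an equation inside a diagram and replaces it by the right-hand side. Dixon and Kissinger~\cite{DK} made this process finitary by representing diagrams as \emph{open-graphs}, and proposed their formalism as a basis for bringing critical pair analysis and completion to monoidal categories.

Both techniques come from a theorem of Knuth and Bendix~\cite{KB}. A finite terminating term rewrite system is confluent exactly when finitely many critical pairs can be joined. One can therefore test whether a set of rules decides equality, and if it does not, the test indicates which rule to add.

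For string diagrams there is a complication. The arrows of a free symmetric monoidal category are the \emph{acyclic} open-graphs, and a rule may be applied only at a \emph{convex} match, that is, one which no directed path leaves and re-enters. Convexity depends on the whole diagram. Bonchi, Gadducci, Kissinger, Soboci\'nski and Zanasi~\cite{SDRT3} recovered the Knuth--Bendix theorem in two cases where convexity plays no part: theories with Frobenius structure, and \emph{left-connected} systems. For general systems they gave a finite sufficient test, which becomes necessary once extra generators are added to the signature. This leaves open whether confluence itself can be decided.

Our main result is that it cannot, and that changing the presentation does not help. We construct rewrite systems $\RR_0,\RR_1,\ldots$ over one fixed, one-sorted signature of gates. Each rule lowers a sum of positive weights, so termination is evident. If a certain machine runs forever on input $n$, then $\RR_n$ is confluent. If it halts, then the PROP presented by $\RR_n$ has an undecidable word problem (Theorem~\ref{thm:main}). For words or terms such a sequence cannot exist, since the critical pair test would separate the two cases.

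Because the second alternative is a property of the theory, it constrains every method of completion. For any recursively enumerable class of convergent presentations, there is a PROP that has a finite convergent presentation but has none in that class (Corollary~\ref{cor:completion}). Moreover, each of our convergent theories acquires an undecidable word problem when a single free generator is added (Theorem~\ref{thm:free}). The same statements hold for monoidal categories without symmetry (Theorem~\ref{thm:planar}).

A second construction shows that overlaps between rules are not needed. Term rewrite systems that are left-linear and have no critical pairs are always confluent~\cite{Rosen}. For terminating systems of string diagrams over two sorts, confluence is undecidable even when distinct matches never share a vertex (Theorem~\ref{thm:orth}).

We proceed as follows. Section~\ref{sec:motiv} shows on two examples how convexity affects confluence, and section~\ref{sec:related} reviews earlier work. Section~\ref{sec:rewriting} defines convex rewriting and records that confluence is decidable when feedback is allowed. We define the systems $\RR_n$ in section~\ref{sec:systems} and analyse their critical pairs in section~\ref{sec:confluence}. Section~\ref{sec:theories} studies the theories they present and proves the main theorem. Section~\ref{sec:orth} treats systems without overlaps, and section~\ref{sec:conclusions} concludes.

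\section{Motivating Examples}\label{sec:motiv}

Our first example concerns two rewrites that overlap. Wires run from left to right in all pictures. Suppose one rule lets a gate $\g A$ consume a token $\g z$ on its first output, and another lets a gate $\g W$ consume the same token on its first input. The two rules compete in any diagram of this form:
\begin{center}
\begin{tikzpicture}
\draw (-1,0.4)--(5,0.4);
\draw (-1,-0.4)--(5,-0.4);
\node[gate] at (0,0) {$\g A$};
\node[gate] at (4,0) {$\g W$};
\node[letter] at (2,0.4) {$\g z$};
\node[draw,dashed,fill=white,minimum width=14mm,minimum height=5mm] at (2,-0.4) {?};
\end{tikzpicture}
\end{center}
The dashed region is not part of either match. Using the symmetry, we can lead its two wires out to the boundary, and so obtain a single critical pair. Suppose that we join this pair by a third rule, whose left-hand side contains both $\g A$ and $\g W$. The third rule applies only when the dashed region carries no path from $\g A$ to $\g W$. When there is such a path, the two rewrites may still be joinable, because other rules may act on the gates along it. Confluence then becomes a statement about all possible paths. We shall use the length of the path as a bound on the running time of a machine.

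Our second example has no overlap. Take generators $\g{cup}:0\to2$ and $\g{cap}:2\to0$, and the rule that straightens a cup and a cap joined by one wire into a plain wire. This closed diagram contains two such pairs, along its top and bottom edges:
\begin{center}
\begin{tikzpicture}
\node[endv] (u1) at (0,1) {$\g{cup}$};
\node[endv] (u2) at (0,-1) {$\g{cup}$};
\node[endv] (n1) at (4,1) {$\g{cap}$};
\node[endv] (n2) at (4,-1) {$\g{cap}$};
\draw[->] (u1)--(n1); \draw[->] (u2)--(n2);
\draw[->] (u1)--(n2); \draw[->] (u2)--(n1);
\node[letter] at (1.2,0.4) {$f$};
\node[letter] at (1.2,-0.4) {$g$};
\end{tikzpicture}
\end{center}
Either pair can be straightened. Once this is done the other pair is no longer convex, since straightening it would create a feedback loop. We reach two irreducible diagrams, one carrying $g\circ f$ and the other $f\circ g$. If further rules were able to cut the wire, the remaining pair would become convex again and the two results could be joined. Again, confluence depends on what happens to every possible word placed on the wires.

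\section{Related Work}\label{sec:related}

Confluence is undecidable for terminating double-pushout graph rewriting~\cite{Plump}, and for terminating term rewriting restricted to ground terms~\cite{KNO}. A recent result of the same kind concerns length-reducing rewriting on cycles~\cite{Campbell}. In these settings the objects have no inputs or outputs. It is shown in~\cite{SDRT3} that interfaces restore decidability, just as variables do for terms. Our diagrams have arbitrary interfaces, so these undecidability results do not apply to them, although both our constructions work by making a critical pair behave like a ground one.

Convex rewriting was identified with rewriting in a free symmetric monoidal category in~\cite{SDRT2}, and the fact that one rewrite can destroy the convexity of another is observed there and in~\cite{SDRT3}. The latter paper is the closest to ours. It proves decidability for left-connected systems, and introduces \emph{path joinability}, in which formal generators stand for the paths through a context. An algorithm enumerating the critical pairs of left-connected systems is given in~\cite{Matsui}.

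For monoidal categories without symmetry, finitely many rules can have infinitely many critical pairs~\cite{Lafont03,GM,Mimram}. Rewriting in this setting has also been developed for linear categories, most recently in~\cite{BS}. Planar diagrams on a fixed number of wires form a trace monoid, and Narendran and Otto~\cite{NO} proved that confluence of length-reducing trace rewriting is undecidable; see also~\cite{Lohrey}. Undecidability of confluence in the planar case is thus essentially theirs, as is the idea of exploiting an arbitrary word hidden inside a critical pair. That idea does not transfer directly to the symmetric case. Left-connected rules can hide a word in a planar critical pair, yet their confluence is decidable once wires may cross. Our conclusions about word problems go beyond undecidability of confluence in both settings.

The form of the main theorem, in which the bad case has an undecidable word problem, follows Markov's method for properties of finitely presented monoids~\cite{Markov}. The systems of section~\ref{sec:orth} have the shape of Lafont's interaction systems~\cite{Lafont90}.

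\section{Rewriting with Acyclic Open-Graphs}\label{sec:rewriting}

A \emph{signature} $\Sigma$ consists of a finite set of sorts and a finite set of generators, each with a list of input sorts and a list of output sorts.

\begin{definition}[Diagram]
A \emph{diagram} over $\Sigma$ has ordered inputs and outputs, and a finite set of vertices labelled by generators. Each vertex has ordered input and output ports, as given by its label. A \emph{wire} runs from an output port, or an input of the diagram, to an input port, or an output of the diagram, of the same sort. Each port, input and output lies on exactly one wire. A diagram may also contain circles. It is \emph{acyclic} if it has no circles and no directed cycles. Isomorphic diagrams are identified.
\end{definition}

These are the typed open-graphs of~\cite{DK}, taken up to edge-homeomorphism. The acyclic diagrams are the arrows of the free symmetric monoidal category $\SMC(\Sigma)$~\cite{JS,DK}. Diagrams are acyclic from now on, unless we say otherwise.

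\begin{definition}[Rewriting]
A \emph{rule} $L\Rightarrow R$ is a pair of parallel arrows of $\SMC(\Sigma)$. A \emph{rewrite system} $\RR$ is a finite set of rules. There is a \emph{step} $G\to H$ if, for some rule and some diagrams $G_1,G_2$,
\[ G=G_2\circ(1\otimes L)\circ G_1 \qquad\text{and}\qquad H=G_2\circ(1\otimes R)\circ G_1 . \]
The \emph{theory presented by} $\RR$ is the quotient of $\SMC(\Sigma)$ by the equivalence relation that the steps generate. Its \emph{word problem} is to decide this relation. If $\Sigma$ has one sort, the theory is a PROP.
\end{definition}

A system is \emph{terminating} if it has no infinite sequence of steps. It is \emph{confluent} if any two diagrams obtained by rewriting a common diagram can be \emph{joined}, that is, rewritten to a common diagram. It is \emph{convergent} if it is both. By Newman's lemma~\cite{Newman}, a terminating system is confluent as soon as the results of any two single steps from a diagram can be joined. A convergent system has a decidable word problem, since one can compare normal forms. Decidability of the word problem does not depend on which finite presentation of a theory is used.

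A system is \emph{weight-reducing} if the generators can be given positive integer weights so that each rule strictly lowers the total weight. Such a system terminates, in a number of steps linear in the size of the diagram.

Call a rule \emph{proper} if its left-hand side is non-empty and each of its wires meets a vertex. All the rules we construct are proper, and for these there is a simple combinatorial description of steps.

\begin{definition}[Convex Match]
A \emph{match} of a proper rule $L\Rightarrow R$ in $G$ is an injective, label-preserving map from the vertices of $L$ to those of $G$, which sends each wire between two ports of $L$ to a wire between the corresponding ports of $G$. It is \emph{convex} if $G$ has no directed path from an output of $L$ to an input of $L$. A single wire counts as a path.
\end{definition}

\begin{lemma}[\cite{SDRT2}]\label{lem:convex}
The steps given by a proper rule are exactly the replacements of $L$ by $R$ at convex matches.
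\end{lemma}
\begin{proof}
In $G_2\circ(1\otimes L)\circ G_1$, no path leads from an output of $L$ to an input of $L$. Conversely, given a convex match, put in $G_1$ the vertices outside the match that have a path into it, and put the remaining vertices outside the match in $G_2$. By convexity, no output of $L$ is wired to $G_1$ or to an input of $L$. By construction, no wire leads from $G_2$ to $G_1$ or to the match. This gives the factorisation.
\end{proof}

A proper rule is \emph{left-connected} if each input of $L$ has a path to each output of $L$. Every match of such a rule is convex, since an offending path would close a cycle.

In~\cite{DK}, diagrams may have cycles and a rule may be applied at any match. We call this \emph{unrestricted} rewriting. For comparison with what follows, we record that the usual critical pair argument works for it, as it does with Frobenius structure~\cite{SDRT3}.

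\begin{proposition}\label{prop:traced}
For finite sets of proper rules whose unrestricted rewriting terminates, confluence of unrestricted rewriting is decidable.
\end{proposition}
\begin{proof}
Consider two matches, of $L_1$ and $L_2$, in a diagram $G$. Form a diagram $P$ from the vertices in the two images and the images of the internal wires of $L_1$ and $L_2$, leading all other ports to the boundary. Up to the order of its boundary there are finitely many possible $P$, and they can be listed. Now $G$ is obtained by plugging $P$ into a context, and unrestricted steps survive plugging. So the system is confluent exactly when the two steps from each $P$ can be joined. By termination this is a finite check.
\end{proof}

\section{Rewrite Systems for Counter Machines}\label{sec:systems}

In this section and the next two, there is one sort, and each generator is either a \emph{letter} $1\to1$ or a \emph{binary gate} $2\to2$. Deleting the letters from a diagram leaves its \emph{skeleton}, in which we also forget the labels. A diagram is then a skeleton with a label on each vertex and a word on each wire. Words are read in the direction of the wire, and $\eps$ is the empty word. For a binary gate $\gamma$ we write
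\[ \pr{u_1}{u_2}\,\gamma\,\pr{v_1}{v_2} \]
for the diagram with words $u_1,u_2$ on the inputs of $\gamma$ and $v_1,v_2$ on its outputs. We omit a pair $\pr{\eps}{\eps}$.

\subsection{The Machine}

A two-counter machine has a finite set $Q$ of states, including an initial state $q_0$ and a halting state $q_h$. In each state other than $q_h$ it has one instruction. This either increments a counter, or tests a counter and decrements it if it is positive, and then selects the next state. By Minsky's theorem~\cite{Minsky}, there is such a machine $U$ for which the set
\[ K=\{\,n \mid U \text{ halts when started in } (q_0,n,0)\,\} \]
is $\Sigma^0_1$-complete. We fix $U$, and arrange that it empties both counters before halting. Thus it can only halt in the configuration $x_h=(q_h,0,0)$.

We store the counter value $m$ as the word $\g b\g c^m$, and express the instructions as \emph{transitions}
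\[ (q,u_1,u_2)\vdash(q',u_1',u_2'), \]
which replace the suffix $u_i$ of counter $i$ by $u_i'$. For the counter that is not involved, $(u_i,u_i')=(\eps,\eps)$. For the other, an increment gives one transition, with $(u_i,u_i')=(\eps,\g c)$. A test gives two, with $(u_i,u_i')=(\g c,\eps)$ and $(\g b,\g b)$. For any state and any two words, well formed or not, at most one transition applies.

\subsection{The Rules}

The signature $\Sigma$ has the following generators.
\begin{center}
\begin{tabular}{ll}
$\g A_q$ for $q\in Q$, and $\g A_\dagger$ & binary gates that run $U$ on their inputs; $\g A_\dagger$ has been killed\\
$\g W_q$ for $q\in Q$, and $\g W_\circ$ & binary gates that run $U$ on their outputs; $\g W_\circ$ has not started\\
$\g b,\g c$ and $\bar{\g b},\bar{\g c}$ & letters for the counters of $\g A$ and of $\g W$\\
$\g z,\g y,\g k$ & letters for a token, a spent token and a kill signal\\
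$\g a,\g p,\g t,\g e$ & letters for a unit of time, a probe, a tick and the end of time
\end{tabular}
\end{center}
The counters of $\g W$ are stored in reverse, as $\bar{\g c}^m\bar{\g b}$, so that the top of each counter is next to the gate. For $u\in\{\eps,\g b,\g c\}$ we write $\bar u$ for the barred version of $u$.

For binary gates $\gamma$ and $\gamma'$, and the symmetry $\sigma$, let
\[ J(\gamma,\gamma')=(\gamma'\otimes1)\circ(\g y\otimes\sigma)\circ(\gamma\otimes1)\;:\;3\to3 . \]
Here the first output of $\gamma$ leads through $\g y$ to the first input of $\gamma'$. The second output of $\gamma$ and the second input of $\gamma'$ are on the boundary.

\begin{definition}\label{def:rules}
For $n\in\mathbb N$, the system $\RR_n$ consists of the following rules. Rules (\ref{r:Astep}) and (\ref{r:Wstep}) have one instance for each transition $(q,u_1,u_2)\vdash(q',u_1',u_2')$ of $U$.
\begin{align}
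\pr{u_1}{u_2}\,\g A_q\,\pr{\g z}{\eps} &\To \pr{u_1'}{u_2'}\,\g A_{q'}\,\pr{\g y}{\eps} \label{r:Astep}\\
\g A_q\,\pr{\g k}{\eps} &\To \g A_\dagger\,\pr{\g k}{\eps} && q\in Q \label{r:kill}\\
\pr{\g c}{\eps}\,\g A_\dagger &\To \g A_\dagger, \qquad \pr{\eps}{\g c}\,\g A_\dagger \To \g A_\dagger \label{r:erase}\\[1ex]
\pr{\g z}{\eps}\,\g W_\circ &\To \pr{\g y}{\eps}\,\g W_\circ \label{r:spend}\\
\pr{\g y}{\eps}\,\g W_\circ &\To \pr{\g y}{\g p}\,\g W_{q_0}\,\pr{\bar{\g c}^n\bar{\g b}}{\bar{\g b}} \label{r:start}\\
\pr{\eps}{\g t}\,\g W_q\,\pr{\bar u_1}{\bar u_2} &\To \pr{\eps}{\g p}\,\g W_{q'}\,\pr{\bar u_1'}{\bar u_2'} \label{r:Wstep}\\
\pr{\g y}{\g e}\,\g W_q &\To \pr{\g k}{\g e}\,\g W_q && q\in Q\setminus\{q_h\} \label{r:timeout}\\[1ex]
\g a\,\g p &\To \g t \label{r:tick}\\
\gamma\,\g p &\To \gamma\,\g e && \gamma\in\Sigma\setminus\{\g a\} \label{r:end}\\[1ex]
J(\g A_q,\g W_s) &\To J(\g A_\dagger,\g W_s) && q\in Q,\ s\in Q\cup\{\circ\} \label{r:convex}
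\end{align}
In (\ref{r:end}), if $\gamma$ is a binary gate, there is one rule for each of its two outputs. We write $\TT_n$ for the PROP presented by $\RR_n$.
\end{definition}

Only rule (\ref{r:start}) depends on $n$. The rules have the following intended behaviour. A token between $\g A$ and $\g W$ may be spent by $\g A$, which makes a step of $U$, or by $\g W$, which does not. The only way to reconcile these choices is to kill $\g A$. Rule (\ref{r:convex}) does so at once, if it is convex. Failing that, $\g W$ runs $U$ on input $n$, using the letters $\g a$ on its second input as a clock, and kills $\g A$ if the clock runs out first.

\begin{lemma}\label{lem:basic}
The system $\RR_n$ is weight-reducing, and every rule preserves the skeleton. Rules (\ref{r:Astep})--(\ref{r:end}) are left-connected. A match of (\ref{r:convex}) is convex exactly when there is no path from the second output of its $\g A$-gate to the second input of its $\g W$-gate.
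\end{lemma}
\begin{proof}
Give weight $1$ to $\g b,\g c,\bar{\g b},\bar{\g c},\g e,\g k,\g A_\dagger$ and each $\g W_q$; weight $2$ to $\g y,\g p$ and each $\g A_q$; weight $3$ to $\g a$; weight $4$ to $\g z$ and $\g t$; and weight $n+6$ to $\g W_\circ$. A transition adds at most one letter to the counters, so each rule lowers the weight. The rules only relabel binary gates and edit words. The left-hand sides of (\ref{r:Astep})--(\ref{r:end}) are words, or single binary gates with words attached, so they are left-connected. In (\ref{r:convex}), every pair of an input and an output other than the one named is connected by a path inside $J$.
\end{proof}

\section{Critical Pairs and Confluence}\label{sec:confluence}

We first show that there is only one kind of conflict in $\RR_n$. Call two steps from the same diagram a \emph{race} if they apply (\ref{r:Astep}) and (\ref{r:spend}) to the same token $\g z$. Let $\mathbb W_n$ be the subsystem consisting of rules (\ref{r:start})--(\ref{r:end}). For later use, the next lemma allows diagrams to contain additional letters that occur in no rule.

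\begin{lemma}\label{lem:peaks}
Any two steps of $\RR_n$ from the same diagram that do not form a race can be joined. The subsystem $\mathbb W_n$ is convergent.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:basic}, convexity matters only for rule (\ref{r:convex}), where it is a property of the skeleton, which no step changes. So two steps whose matches have no common vertex commute. Suppose that two different steps have a common vertex.

\emph{Rule (\ref{r:end}).} Suppose one step rewrites $\gamma\g p$ to $\gamma\g e$, and call the other step $\tau$. The letter $\g p$ occurs on the left only in (\ref{r:tick}) and (\ref{r:end}). Since $\gamma\neq\g a$, the match of $\tau$ can contain this $\g p$ only if $\tau$ is another instance of (\ref{r:end}), with $\g p$ in the role of $\gamma$. In that case, exchange the two steps. We may therefore assume that the match of $\tau$ contains $\gamma$ but not $\g p$. Rule (\ref{r:end}) leaves $\gamma$ unchanged, so $\tau$ is still available after it. In every right-hand side, each output wire leaves a vertex with a label in $\Sigma\setminus\{\g a\}$. So after $\tau$ the probe still follows such a vertex, and (\ref{r:end}) is still available. The two orders give the same diagram.

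\emph{Rule (\ref{r:tick}).} Apart from (\ref{r:end}), this is the only rule with $\g a$ or $\g p$ on the left, and two of its matches that share a vertex are equal.

It remains to consider rules (\ref{r:Astep})--(\ref{r:timeout}) and (\ref{r:convex}). In their left-hand sides, each letter is adjacent to a binary gate.

\emph{No common binary gate.} The matches then share a letter, which follows a binary gate of one match and precedes a binary gate of the other. The letters that can follow such a gate are $\g z,\g y,\g k,\bar{\g b},\bar{\g c}$. Those that can precede one are $\g z,\g y,\g b,\g c,\g t,\g e$. The letter $\g y$ follows a gate only in (\ref{r:convex}), and that match also contains the gate after $\g y$, which would then be common to both. So the letter is $\g z$, and the steps form a race.

\emph{A common $\g A$-gate.} If it is $\g A_\dagger$, the steps are the two rules (\ref{r:erase}), which commute. If it is $\g A_q$, the letter on its first output determines the rule: $\g z$ for (\ref{r:Astep}), $\g k$ for (\ref{r:kill}) and $\g y$ for (\ref{r:convex}). At most one transition applies, so the two steps cannot be different.

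\emph{A common $\g W$-gate.} For $\g W_\circ$, rule (\ref{r:spend}) needs $\g z$ on the first input, while (\ref{r:start}) and (\ref{r:convex}) need $\g y$. For $\g W_q$, rule (\ref{r:Wstep}) needs $\g t$ on the second input, while (\ref{r:timeout}) needs $\g e$. Each of these rules applies at a given gate in at most one way. So one step is (\ref{r:convex}), and the other is (\ref{r:start}), (\ref{r:Wstep}) or (\ref{r:timeout}). Rule (\ref{r:convex}) changes only the label of $\g A$ and is available for every label of $\g W$, so it commutes with (\ref{r:start}) and (\ref{r:Wstep}). Finally, (\ref{r:convex}) followed by (\ref{r:timeout}) gives the same diagram as (\ref{r:timeout}) followed by (\ref{r:kill}).

This proves the first claim. When both steps belong to $\mathbb W_n$, the joins above use only rules of $\mathbb W_n$, so the second claim follows from Newman's lemma.
\end{proof}

\begin{theorem}\label{thm:confluent}
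If $n\notin K$, then $\RR_n$ is convergent.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:basic} and~\ref{lem:peaks}, it is enough to join the results $H$ and $H'$ of a race. In both, the first output of an $\g A$-gate, with a state in $Q$, leads through $\g y$ to the first input of a gate $\g W_\circ$. The two diagrams differ only in the state of the $\g A$-gate and in at most one letter $\g c$ immediately before it. We shall relabel that gate $\g A_\dagger$ in both diagrams, making identical changes elsewhere and none on its inputs. At most one use of (\ref{r:erase}) then makes the diagrams equal.

Follow the second input of $\g W_\circ$ backwards through a maximal run $\g a^m$, where $m\geq0$. If we reach an input of the diagram, then no path leads from the $\g A$-gate to this port. So (\ref{r:convex}) is convex in both $H$ and $H'$, and we apply it.

Otherwise we reach a vertex with a label in $\Sigma\setminus\{\g a\}$. In both diagrams, apply (\ref{r:start}). This sets up the configuration $(q_0,n,0)$ on the outputs of $\g W$ and places a probe after $\g a^m$. As $U$ does not halt from this configuration, we can apply (\ref{r:tick}) and (\ref{r:Wstep}) alternately $m$ times, and the state reached is not $q_h$. The probe now follows a vertex not labelled $\g a$, so (\ref{r:end}) turns it into $\g e$. Then (\ref{r:timeout}) replaces $\g y$ by $\g k$, and (\ref{r:kill}) relabels the $\g A$-gate $\g A_\dagger$.
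\end{proof}

\section{Monoidal Theories}\label{sec:theories}

We now turn from the rules to the theories they present. In a theory, equations can be used in both directions. Reading (\ref{r:spend}) backwards refreshes a spent token, so a gate $\g A$ connected to $\g W_\circ$ can run for as long as it likes. If $\g A$ can never be killed, equality in the theory therefore records the behaviour of $U$.

For a configuration $x=(q,m_1,m_2)$ of $U$ and a word $v$, define the diagram
\[ D_x(v)=\pr{\g b\g c^{m_1}}{\g b\g c^{m_2}}\,\g A_q\,\pr{\g y}{v}\,\g W_\circ\;:\;2\to2, \]
in which both outputs of $\g A_q$ lead to the corresponding inputs of $\g W_\circ$. Let $\TT_n[\g f]$ be the PROP presented by $\RR_n$ over $\Sigma$ together with one new letter $\g f$. There is no instance of (\ref{r:end}) for $\g f$.

\begin{lemma}\label{lem:word}
Suppose that either
\begin{enumerate}
\item[(a)] $U$ halts from $(q_0,n,0)$ after exactly $m$ steps, $v=\g a^m$, and we work in $\TT_n$; or
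\item[(b)] $n$ is arbitrary, $v=\g f$, and we work in $\TT_n[\g f]$.
\end{enumerate}
Then $D_x(v)=D_{x_h}(v)$ holds in the theory if and only if $U$ halts from $x$.
\end{lemma}
\begin{proof}
Suppose that $U$ moves from $x$ to $x'$ in one step. Replace $\g y$ by $\g z$ in $D_x(v)$. The resulting diagram rewrites to $D_x(v)$ by (\ref{r:spend}) and to $D_{x'}(v)$ by (\ref{r:Astep}). Hence if $U$ halts from $x$, then $D_x(v)=D_{x_h}(v)$.

For the converse, let $\mathcal E$ be the set of diagrams connected to $D_x(v)$ by steps taken in either direction. All of them have the skeleton of $D_x(v)$. In this skeleton the second output of $\g A$ leads to the second input of $\g W$. So no step within $\mathcal E$ uses (\ref{r:convex}).

We next show that no step within $\mathcal E$ uses (\ref{r:kill}). For $G\in\mathcal E$, let $\pi(G)$ be obtained by deleting the words on the two inputs of the $\g A$-gate, relabelling that gate $\g A_\dagger$, and replacing every $\g z$ by $\g y$. Consider a step $G\to H$ within $\mathcal E$. If it uses one of (\ref{r:Astep})--(\ref{r:spend}), or takes place inside one of the deleted words, then $\pi(G)=\pi(H)$. Otherwise $\pi(G)\to\pi(H)$ is a step of $\mathbb W_n$. By Lemma~\ref{lem:peaks}, all the diagrams $\pi(G)$ therefore have the same $\mathbb W_n$-normal form $N$.

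We compute $N$ from $\pi(D_x(v))$. In case (a), rule (\ref{r:start}), then $m$ rounds of (\ref{r:tick}) and (\ref{r:Wstep}), and then (\ref{r:end}), lead to
\[ N=\g A_\dagger\,\pr{\g y}{\g e}\,\g W_{q_h}\,\pr{\bar{\g b}}{\bar{\g b}} . \]
This is irreducible for $\mathbb W_n$, since (\ref{r:Wstep}) and (\ref{r:timeout}) do not apply to $q_h$. In case (b), rule (\ref{r:start}) leads to
\[ N=\g A_\dagger\,\pr{\g y}{\g f\g p}\,\g W_{q_0}\,\pr{\bar{\g c}^n\bar{\g b}}{\bar{\g b}} , \]
which is also irreducible. In both cases $N$ contains no $\g k$. No rule of $\mathbb W_n$ removes a $\g k$, so no $\pi(G)$ contains one. Hence no $G\in\mathcal E$ has $\g k$ on an output of its $\g A$-gate, and (\ref{r:kill}) is never used.

It follows that the label $\g A_\dagger$ never appears in $\mathcal E$, so (\ref{r:erase}) is never used either. By induction along a sequence of steps starting at $D_x(v)$, both inputs of the $\g A$-gate always carry words of the form $\g b\g c^j$. Indeed, no rule other than (\ref{r:Astep}) can alter such words in either direction, and (\ref{r:Astep}) preserves their form. So the $\g A$-gate and its inputs always describe a configuration of $U$, and this changes only by a step of $U$ or the reverse of one. Since $U$ is deterministic, neither kind of change affects whether it halts. If $D_{x_h}(v)\in\mathcal E$, then $U$ halts from $x$.
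\end{proof}

\begin{theorem}\label{thm:main}
The weight-reducing systems $\RR_n$, over the fixed one-sorted signature $\Sigma$, are computable from $n$ and satisfy the following.
\begin{enumerate}
\item If $n\notin K$, then $\RR_n$ is convergent.
\item If $n\in K$, then the PROP presented by $\RR_n$ has an undecidable word problem. In particular, it has no finite convergent presentation.
\end{enumerate}
Consequently, confluence of finite weight-reducing rewrite systems on $\SMC(\Sigma)$ is undecidable, and is $\Pi^0_1$-complete.
\end{theorem}
\begin{proof}
The first claim is Theorem~\ref{thm:confluent}. For the second, take $v$ as in Lemma~\ref{lem:word}(a). Then $D_{(q_0,j,0)}(v)=D_{x_h}(v)$ holds in $\TT_n$ exactly when $j\in K$. So $\RR_n$ is confluent exactly when $n\notin K$. Finally, failure of confluence for a terminating system is witnessed by a diagram with two normal forms, and one can search for such a diagram.
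\end{proof}

\begin{remark}
If $n\in K$, unrestricted rewriting with $\RR_n$ proves equations between acyclic diagrams that are false in $\TT_n$. It applies (\ref{r:convex}) regardless of paths, and so identifies all the $D_x(v)$. Thus Proposition~\ref{prop:traced} does not give a way around the theorem.
\end{remark}

\subsection{Completion}

Knuth--Bendix completion may run forever, but on an input that is already convergent and oriented by its ordering, it stops with success. No procedure for PROPs has this property, whatever changes it is allowed to make to the presentation.

\begin{corollary}\label{cor:completion}
\mbox{}
\begin{enumerate}
\item Consider any algorithm that takes a rewrite system as input, and reports success only when the theory presented has a decidable word problem. There are infinitely many $n$ such that $\RR_n$ is convergent and the algorithm does not report success on $\RR_n$.
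\item Let $\mathcal C$ be a recursively enumerable class of finite convergent presentations of PROPs. There is a PROP with a finite, weight-reducing, convergent presentation that is not presented by any member of $\mathcal C$.
\end{enumerate}
\end{corollary}
\begin{proof}
The set of $n$ for which the algorithm succeeds is recursively enumerable, and by Theorem~\ref{thm:main} it is disjoint from $K$. The complement of $K$ is not recursively enumerable, so it contains infinitely many further numbers. For the second claim, apply the first to the algorithm that searches for a member of $\mathcal C$ presenting the same PROP as its input. This search is effective. An isomorphism of finitely presented PROPs is witnessed by translations of the generators in both directions, together with finitely many derivations showing that these respect the rules and are mutually inverse.
\end{proof}

\subsection{Adding a Free Generator}

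For terms, both confluence~\cite{Toyama} and decidability of the word problem~\cite{Pigozzi} are preserved when theories over disjoint signatures are combined. For PROPs, both fail even when one of the theories is a single letter with no equations.

\begin{theorem}\label{thm:free}
Let $n\notin K$. Then $\TT_n$ has a finite convergent presentation, but $\TT_n[\g f]$ has an undecidable word problem. No finite convergent presentation of $\TT_n$, over any generators, remains confluent when one letter is added to its signature.
\end{theorem}
\begin{proof}
The first statement follows from Theorem~\ref{thm:confluent} and Lemma~\ref{lem:word}(b). Now take any finite convergent presentation of $\TT_n$, and add a letter $\g f$ to its signature. It then presents $\TT_n[\g f]$. It still terminates, because replacing $\g f$ by the identity is a monoidal functor that sends steps to steps. If it were still confluent, the word problem of $\TT_n[\g f]$ would be decidable.
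\end{proof}

A test that inspects only the rules, such as path joinability, gives the same verdict when an unused generator is added. So no sound test of this kind accepts any finite terminating presentation of these theories. In this sense, the extension of the signature under which the criterion of~\cite{SDRT3} is exact cannot be dispensed with.

\subsection{Monoidal Categories without Symmetry}

Call a diagram over $\Sigma$ \emph{planar} if it is built from generators and identities by $\circ$ and $\otimes$ alone. Each wire of a planar diagram has a position, and each gate acts on one position or on two adjacent ones. In the free strict monoidal category on $\Sigma$, an arrow is a sequence of gates with positions, up to commuting gates at disjoint positions. Such an arrow is determined by the order of the gates at each position. So this category embeds in $\SMC(\Sigma)$, with the planar diagrams as its image.

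Rules (\ref{r:Astep})--(\ref{r:end}) are planar. Write $\mathbb P_n$ for the system they form in the free strict monoidal category.

\begin{theorem}\label{thm:planar}
If $n\notin K$, then $\mathbb P_n$ is convergent, but the monoidal category it presents has an undecidable word problem once one free letter is added. If $n\in K$, the monoidal category presented by $\mathbb P_n$ already has an undecidable word problem.
\end{theorem}
\begin{proof}
In a planar diagram, the two gates in a match of (\ref{r:convex}) occupy the same pair of positions. There is a path between them along the second position, so the match is not convex. A match of any other rule occupies one position or two adjacent ones, and its factorisation in Lemma~\ref{lem:convex} is planar. Hence the steps of $\RR_n$ from a planar diagram are exactly the steps of $\mathbb P_n$, and their results are planar. So $\mathbb P_n$ is convergent whenever $\RR_n$ is.

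The derivations in the first half of the proof of Lemma~\ref{lem:word} are planar, and every planar derivation is also a symmetric one. That lemma therefore holds for $\mathbb P_n$ too, which gives the claims about word problems.
\end{proof}

\section{Rewrite Systems without Overlaps}\label{sec:orth}

Call a system of proper rules \emph{orthogonal} if, in every diagram, any two distinct matches have no common vertex. For unrestricted rewriting, such a system is confluent because any two different steps commute. We now develop the second example of section~\ref{sec:motiv} to show that for convex rewriting, orthogonality does not even make confluence decidable.

We use a convenient form of the halting problem. Let $S$ be a finite set with elements $\square$, $s_0$ and $\checkmark$, and let $\varphi:S\times S\to S$ satisfy $\varphi(\square,\square)=\square$. Starting from the one-letter word $s_0$, repeatedly apply the map
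\[ s_1s_2\cdots s_m\;\longmapsto\;\varphi(\square,s_1)\,\varphi(s_1,s_2)\cdots\varphi(s_{m-1},s_m)\,\varphi(s_m,\square). \]
It is undecidable whether $\checkmark$ ever appears. Indeed, a Turing machine on a blank tape can be simulated by a cellular automaton of radius one, started from a single non-blank cell~\cite{Smith}. Two applications of the map simulate one step of such an automaton: the first records pairs of neighbouring cells, with $(\square,\square)$ identified with $\square$, and the second applies the local rule to two overlapping pairs.

From these data we form a new signature, with two sorts $X$ and $Y$. It has generators
\[ \g{cup}:I\to X\otimes X,\quad \g{cap}:Y\otimes X\to I,\quad \g e:X\to Y,\quad \g d:Y\to X,\quad \eta:I\to X,\quad \omega:X\to I. \]
It also has the following letters of type $X\to X$: the \emph{heads} $\g B$, $\g F$ and $\g H_s$, and the \emph{data} $\g a$, $\g o$, $\g x_s$, $\g y_0$ and $\g y_1$, where $s$ ranges over $S$. We write $\g{cut}$ for $\eta\circ\omega$, and treat it as a symbol in words. The \emph{word rules} are
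\begin{align*}
\g F\,\g a&\To\g x_\square\,\g F & \g F\,\g o&\To\g y_0\\
\g H_s\,\g x_{s'}&\To\g x_s\,\g H_{\varphi(s,s')} & \g H_s\,\g y_i&\To\g y_j\\
\g B\,\g x_s&\To\g B\,\g H_{\varphi(\square,s)} & \g B\,\g y_1&\To\eps
\end{align*}
where $j=1$ if $i=1$ or $s=\checkmark$, and $j=0$ otherwise. For every remaining pair of a head $h$ and a symbol $\ell$ that is a datum or $\g e$, we add the word rule $h\,\ell\Rightarrow\g{cut}\,\ell$. Finally, put $r=\g d\,\g B\,\g H_{s_0}\,\g F$, a word of type $Y\to X$, and add the \emph{snake rule}
\[ (\g{cap}\otimes1_X)\circ(1_Y\otimes\g{cup})\To r . \]
We call the resulting system $\mathbb O$. In a match of the snake rule, we call the second output of the cup and the first input of the cap \emph{free}.

\begin{lemma}\label{lem:orth}
The system $\mathbb O$ is orthogonal and terminating.
\end{lemma}
\begin{proof}
Distinguish the output of each head, the input of each datum and of $\g e$, the first output of $\g{cup}$, and the second input of $\g{cap}$. No generator has two distinguished ports. Each left-hand side consists of two vertices joined at their distinguished ports, and no pair of labels has two rules. So a vertex lies in at most one match.

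For termination, count the cups, then the data, then the heads, and then the pairs consisting of a head and a datum that is reachable from it. Each rule lowers these four numbers lexicographically.
\end{proof}

\begin{lemma}\label{lem:cut}
If $\checkmark$ never appears, then for every word $w$ of type $X\to Y$, the word $r\,w$ rewrites to a word containing $\g{cut}$. If $\checkmark$ appears after $j$ applications of the map, then $r\,\g a^j\g o$ rewrites to $\g d$.
\end{lemma}
\begin{proof}
When $\g B\,\g H_{s_1}\cdots\g H_{s_m}\g F$ is followed by $\g a$, a datum $\g x$ sweeps through the heads and applies the map once to $s_1\cdots s_m$. When it is followed by $\g o$, a datum $\g y$ deletes $\g F$ and the heads $\g H_s$, and reaches $\g B$ as $\g y_1$ exactly when some $s_i$ is $\checkmark$. This proves the second claim.

For the first, note that $w$ begins with $u\,\g e$ for some word $u$ of heads and data. Rewrite $u\,\g e$ to normal form. If this contains $\g{cut}$ we are done. Otherwise it contains no head, since a rule would apply to the last one. So it begins with $\g a^j\ell$, where $\ell$ is $\g e$ or a datum other than $\g a$. Let $r$ consume $\g a^j$. If $\ell=\g o$, we obtain $\g B\,\g y_0$, which gives a cut. If not, $\g F\,\ell$ gives a cut.
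\end{proof}

\begin{theorem}\label{thm:orth}
The system $\mathbb O$ is confluent if and only if $\checkmark$ never appears. Hence confluence is undecidable for terminating orthogonal systems over two sorts, even when every left-hand side consists of two vertices joined by one wire.
\end{theorem}
\begin{proof}
Every generator with both inputs and outputs has exactly one of each. So directed paths cannot branch, and each output of a cup begins a unique maximal path, which we call its \emph{strand}. A snake is convex unless the strand from its free output ends at its own free input.

Word rules are always convex and create no new paths between the remaining vertices. By orthogonality, a step by a word rule therefore commutes with every other step. Two convex snakes also commute, unless the strand from the free output of each ends at the free input of the other. Consider this case, and let $w_1$ and $w_2$ be the words on the two strands. They have type $X\to Y$. Rewriting one of the snakes leaves the other, with the word $w_2\,r\,w_1$ or $w_1\,r\,w_2$ leading from its free output to its free input.

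Suppose that $\checkmark$ never appears. By Lemma~\ref{lem:cut}, each $r\,w_i$ rewrites to a word $w_i'$ containing a cut. In the first diagram, rewrite $r\,w_1$ to $w_1'$. The remaining snake is now convex. Rewriting it inserts $r$ between the end of $w_1'$ and the start of $w_2$, and we then rewrite $r\,w_2$ to $w_2'$. The result has $w_1'$ and $w_2'$ joined end to end in both orders, and is acyclic because of the cuts. The second diagram rewrites to the same result, by symmetry. So $\mathbb O$ is confluent, by Newman's lemma.

Suppose instead that $\checkmark$ appears after $j$ applications of the map. Take the closed diagram consisting of two such snakes, with $w_1=\g a^j\g o\,\g e$ and $w_2=\g a^j\g o\,\g a\,\g e$. By Lemma~\ref{lem:cut}, it rewrites to a single snake carrying either of the words
\[ \g a^j\g o\,\g a\,\g e\,\g d\,\g e \qquad\text{or}\qquad \g a^j\g o\,\g e\,\g d\,\g a\,\g e \]
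from its free output to its free input. These words contain no heads, and the snake is not convex. So the two diagrams are distinct normal forms.
\end{proof}

\section{Conclusions and Further Work}\label{sec:conclusions}

We have shown that the Knuth--Bendix theorem fails for symmetric monoidal theories. Confluence of terminating rewrite systems is decidable when diagrams may contain feedback, and undecidable when they must be acyclic. The failure occurs for circuits of one-wire and two-wire gates, with rules that never change the wiring between the two-wire gates. It also persists under changes of presentation, since no algorithm separates the convergent systems from those whose theories have undecidable word problems.

Tools for such theories must therefore either restrict the rules, as left-connectedness does, or test a stronger property, such as confluence under all extensions of the signature. Theorem~\ref{thm:free} shows that the second choice gives up some theories altogether, and Corollary~\ref{cor:completion} shows that every effective choice does. It would be useful to identify larger classes of rules, particularly with disconnected left-hand sides, for which confluence remains decidable.

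Two cases are not covered by our results. Theorem~\ref{thm:orth} uses a second sort to force the marker $\g e$ onto each path, and we have not settled the case of orthogonal systems over one sort. Nor have we treated braided monoidal categories. There the two open wires of rule (\ref{r:convex}) can be tangled in infinitely many ways, so a different construction would be needed.

\end{document}
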